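# An approximation scheme for weighted and partial terrain guarding, with a matching lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic $(1+\varepsilon)$-approximation for weighted and partial guarding of 1.5-dimensional terrains that runs in time $n^{O(1/\varepsilon)}$. The best previous ratios were $4$ and $4+\varepsilon$. For unweighted guarding, discrete or continuous, this improves the $n^{O(1/\varepsilon^2)}$ running time of local search. We also prove that unweighted guarding with prescribed candidate guards and clients is W[1]-hard, and that under Gap-ETH the exponent $O(1/\varepsilon)$ is optimal for it.

## 1. Introduction

A *terrain* $T$ is an $x$-monotone polygonal chain. Points $p,q\in T$ *see* each other, written $p\sim q$, if the segment $pq$ never passes strictly below $T$. Points are ordered from left to right, and visibility satisfies the *order claim* [4]:

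$$a<b<c<d,\quad a\sim c,\quad b\sim d\quad\Longrightarrow\quad a\sim d. \tag{OC}$$

We consider the variants studied by Elbassioni, Krohn, Matijević, Mestre and Ševerdija [10].

- **Continuous:** find the fewest points of $T$ that see all of $T$.
- **Discrete:** given finite sets $G,N\subset T$ of weighted candidate guards and of clients, find a minimum-weight subset of $G$ that sees $N$.
- **Partial:** clients have penalties, and clients of total penalty at most $b$ may remain unseen.
- **One-sided:** each candidate guard looks only to the left or only to the right.

### Previous results

The algorithms of [10] have ratio $4$ for the continuous problem and for the weighted discrete problem, or $5$ for the latter if $G\cap N\ne\emptyset$. The ratio is $2$ for the one-sided problem. The partial versions lose an additional $\varepsilon$. To our knowledge these are still the best ratios for weighted guards.

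For unit weights, Gibson, Kanade, Krohn and Varadarajan [12] gave a local-search approximation scheme with running time $n^{O(1/\varepsilon^2)}$. Friedrichs, Hemmer, King and Schmidt [11] extended it to the continuous problem, and Ashur, Filtser, Katz and Saban [2] to graphs satisfying (OC). Local search also handles maximum coverage with unweighted guards [7].

Terrain guarding is NP-hard [13]. Ashok et al. [1] gave exact $n^{O(\sqrt\kappa)}$-time algorithms, where $\kappa$ is the number of guards. Whether terrain guarding is fixed-parameter tractable in $\kappa$ was asked in [13, 1, 5].

### New results

An *ordered instance* consists of:

- a linearly ordered set $U$ of $n$ points, with a reflexive symmetric relation $\sim$ satisfying (OC);
- candidate guards $G\subseteq U$ with nonnegative rational weights $w$;
- nonnegative rational penalties on $U$, and a budget $b$.

A set $S\subseteq G$ is *feasible* if the points it does not see have total penalty at most $b$. To require that all of $N$ be seen, give penalty $1$ to $N$, penalty $0$ to the other points, and set $b=0$.

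**Theorem 1.** For $0<\varepsilon\le1$, a feasible set of weight at most $(1+\varepsilon)\mathrm{OPT}$ in a feasible ordered instance can be found deterministically in time $n^{O(1/\varepsilon)}$ times a polynomial in the input length.

This covers the weighted discrete problem and its partial version, whether or not $G$ and $N$ overlap. The budget is respected exactly.

**Corollary 2.** There are $(1+\varepsilon)$-approximations with running time $n^{O(1/\varepsilon)}$ for:

1. continuous guarding of a terrain with $n$ vertices;
2. weighted one-sided guarding and its partial version.

For continuous partial guarding, where length $b$ may remain unseen, one can find in time $(n/\delta)^{O(1/\varepsilon)}$ at most $(1+\varepsilon)\mathrm{OPT}$ guards that leave length at most $b+\delta\cdot\mathrm{length}(T)$ unseen, for any $0<\delta\le 1$.

**Theorem 3.** Consider discrete terrain guarding with unit weights, where $G$ and $N$ are disjoint sets of vertices. Let $|I|$ be the input length.

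1. The problem is W[1]-hard when parameterized by the number $\kappa$ of guards.
2. Under ETH it has no $f(\kappa)|I|^{o(\sqrt\kappa)}$-time algorithm, for any computable $f$.
3. Under Gap-ETH it has no approximation scheme with running time $f(\varepsilon)|I|^{o(1/\varepsilon)}$.

Theorem 3 uses the freedom to prescribe $G$ and $N$. We do not claim it for the continuous problem, or for the case in which $G$ and $N$ both consist of all vertices.

### Method

Assigning each point to an extreme guard that sees it gives two noncrossing families of sight lines. This is the source of planarity in [12]. We apply Baker's shifting technique [3] to this planar structure for an *unknown optimal solution*.

The difficulty is that the layers of an unknown planar graph need not have short descriptions. We show that on a terrain the layers are nested along the line (Lemmas 5 and 6). After paying again for a small fraction of the guards, the solution decomposes recursively into unions of $O(1/\varepsilon)$ intervals, each sharing $O(1/\varepsilon)$ guards with its complement. A dynamic program searches all such decompositions.

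## 2. The intervals of a solution

Identify $U$ with $\{2,4,\dots,2n\}$, and let $P=\{1,2,\dots,2n+1\}$ be the set of *positions*. Odd positions are dummies: they have penalty zero and no guard sees them. Intervals are intervals of $P$.

Fix any $S\subseteq G$. Consider a point $p\in U\setminus S$ seen by $S$.

- If some guard of $S$ sees $p$ from the left, call $p$ *red* and assign it to the leftmost guard of $S$ that sees it.
- Otherwise call $p$ *blue* and assign it to the rightmost guard of $S$ that sees it.

A guard $g$ with red points assigned to it *owns* the red interval $[g,p]$, where $p$ is the rightmost of those points. A guard $g$ with blue points assigned to it owns the blue interval $[q,g]$, where $q$ is the leftmost of those points. We also add two unowned *root* intervals, one red and one blue, both equal to $P$. All of these are called *coloured intervals*.

Two owned intervals of the same colour have four distinct endpoints. An owned red interval and an owned blue interval have different left endpoints, since exactly one of the two lies in $S$. For the same reason they have different right endpoints.

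**Lemma 4.** Two intervals of the same colour are nested or disjoint. If $g$ owns $A$, then $A$ is the smallest interval of its colour containing $g$. The same holds for every point of that colour assigned to $g$.

*Proof.* We treat red; blue is the mirror image. Suppose that $p$ is a red point assigned to $g$, that $[h,p']$ is an owned red interval, and that $g<h<p<p'$. Then (OC) gives $g\sim p'$, contradicting the assignment of $p'$ to $h$. This excludes both a crossing of two red intervals and a smaller red interval around $p$. The statement about $g$ follows from distinctness of endpoints. ∎

The *class* $C(A)$ is the set of positions for which $A$ is the smallest interval of its colour containing them. The classes of one colour partition $P$.

This partition is *noncrossing*: there are no $x<y<x'<y'$ with $x,x'\in C(A)$, $y,y'\in C(A')$ and $A\neq A'$. Indeed, $y\in A$ would give $A'\subseteq A$, and $x'\in A'$ would give $A\subseteq A'$.

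For an owned interval $A$, let $\pi(A)$ be the smallest interval of the **opposite** colour containing $A$. The containment is strict. The following lemma is the key fact.

**Lemma 5.** For every owned interval $A$, the classes $C(A)$ and $C(\pi(A))$ intersect.

*Proof.* Let $A=[a,b]$. The odd positions $a+1$ and $b-1$ belong to $C(A)$, because a smaller interval of the same colour has even endpoints strictly between $a$ and $b$.

Let $[u,v]$ and $[u',v']$ be the smallest intervals of the opposite colour containing $a+1$ and $b-1$, respectively. If either contains $A$, it equals $\pi(A)$ and we are done. Otherwise both are owned. Since $u\ne a$ and $v'\ne b$, we have

$$u<a<v<b,\qquad a<u'<b<v'.$$

The endpoints of an owned interval see each other. Applying (OC) to $u<a<v<b$ gives $u\sim b$. Applying it to $u<u'<b<v'$ then gives $u\sim v'$.

If the two intervals are red, this contradicts the assignment of $v'$ to $u'$. If they are blue, it contradicts the assignment of $u$ to $v$. ∎

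Define the *level* of a coloured interval by $\ell(A)=0$ for the roots and $\ell(A)=\ell(\pi(A))+1$ otherwise. The *depth* of a position is

$$d(x)=\max\{\ell(A):x\in A\}.$$

**Lemma 6.** Every coloured interval $A$ satisfies:

- (a) $d(x)\ge\ell(A)$ for all $x\in A$;
- (b) $d(x)\le\ell(A)+1$ for all $x\in C(A)$;
- (c) $d(x)=\ell(A)$ for some $x\in C(A)$.

*Proof.* Part (a) is immediate.

Levels are monotone: if $A\subseteq A'$ have the same colour, then $\ell(A)\ge\ell(A')$. This is trivial if $A'$ is a root. Otherwise $\pi(A)\subseteq\pi(A')$, and the claim follows by induction on $\ell(A')$.

For (b), let $x\in C(A)$ and let $A'$ be an owned interval containing $x$. If $A'$ has the colour of $A$, then $A'\supseteq A$, so $\ell(A')\le\ell(A)$. Otherwise $\pi(A')\supseteq A$, so $\ell(A')-1\le\ell(A)$.

For (c), take $x=1$ if $A$ is a root. Otherwise take $x\in C(A)\cap C(\pi(A))$. Monotonicity gives $d(x)=\max\{\ell(A),\ell(\pi(A))\}=\ell(A)$. ∎

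## 3. Decomposing a solution

A set $X$ *splits* a set $C$ if $C$ meets both $X$ and its complement. A *hierarchy* on a finite set is a rooted binary tree whose leaves are the elements of that set. We identify each node with the set of leaves below it.

A *group* is a nonempty subset of $P$ labelled with a guard. Its weight is the weight of that guard. Groups may overlap, and several groups may have the same guard.

**Proposition 7.** Let $S\subseteq G$, let $k\ge1$ be an integer, and put $t=18k+35$. There are a family of groups and a hierarchy on $P$ such that:

1. every point seen by $S$ lies in a group whose guard sees it;
2. the groups have total weight at most $(1+4/k)\,w(S)$;
3. every node of the hierarchy is a union of at most $t$ intervals and splits at most $t$ groups.

We need one standard fact.

**Lemma 8.** Let $H$ be a planar graph of radius at most $\rho$, and let $\mathcal A$ be a nonempty set of its vertices. There is a hierarchy on $\mathcal A$ such that, for every node $X$, some set of at most $3\rho+2$ vertices meets every path from $X$ to $\mathcal A\setminus X$.

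*Proof.* By Robertson and Seymour [16], $H$ has treewidth at most $3\rho+1$. Take a rooted tree decomposition of that width. For each $a\in\mathcal A$, attach a new leaf with bag $\{a\}$ to a bag containing $a$. Duplicate bags so that every node has at most two children.

For a node, let $X$ consist of the elements whose new leaves lie in its subtree. The node's bag meets every path from $X$ to $\mathcal A\setminus X$. The distinct nonempty sets $X$ form the hierarchy. ∎

### Proof of Proposition 7

**Step 1: shifting.** For $r\in\{1,\dots,k\}$, call an owned interval $A$ *critical* if $\ell(A)+1\equiv r\pmod k$. Each guard owns at most two intervals. By averaging, we can fix $r$ so that

$$\sum_{A\text{ critical}}w(\text{owner of }A)\le 2w(S)/k. \tag{1}$$

For $j\in\{r-k,r,r+k,\dots\}$, a *$j$-run* is a maximal interval of positions of depth at least $j$. Since $r-k\le0$, the only $(r-k)$-run is $P$. All other values of $j$ are positive.

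**Step 2: pieces and groups.** We partition the class of each owned interval $A$ into *pieces*.

- If $A$ is not critical, $C(A)$ is a single piece.
- If $A$ is critical, let $j=\ell(A)+1$. For each $j$-run $I$ containing $\min C(A)$ or $\max C(A)$, the set $C(A)\cap I$ is a piece. The remainder of $C(A)$, if nonempty, is one further piece.

Thus a class has at most three pieces. Label each piece with the owner of $A$.

The groups are the pieces, with two adjustments. If $g$ owns two intervals, merge the two pieces labelled $g$ that contain the position $g$; they exist by Lemma 4. If $g\in S$ owns no interval, add the group $\{g\}$ labelled $g$.

Property 1 follows from Lemma 4. Each guard labels one group, plus at most two for each critical interval it owns. Hence (1) gives property 2.

Merged pieces share a position, so a set that splits their union splits one of them. Singletons are never split. For property 3 it therefore suffices to count split *pieces*.

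**Step 3: every run splits at most two pieces.** This is trivial for $P$. Let $I$ be a $j$-run with $j\ge1$, and suppose it splits a piece of $C(A)$.

Lemma 6(b) gives $\ell(A)\ge j-1$. If $\ell(A)\ge j$, then Lemma 6(a) and maximality of $I$ give $A\subseteq I$, which is impossible. Hence $\ell(A)=j-1$ and $A$ is critical.

The split piece must be the remainder. As the remainder meets $I$, neither $\min C(A)$ nor $\max C(A)$ lies in $I$. So $C(A)$ has positions to the left of $I$, inside $I$, and to the right of $I$. Two such classes of the same colour would cross. There is therefore at most one split piece of each colour.

**Step 4: a planar graph of small radius for each run.** Form a graph $\Gamma$ from the cycle $1,2,\dots,2n+1,1$ by adding, for every coloured interval $A$, a vertex adjacent to all positions in $C(A)$. Both partitions into classes are noncrossing. We can thus draw the red stars inside the cycle and the blue stars outside it, so $\Gamma$ is planar.

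Fix a $j$-run $I$. Partition it into *atoms*: the $(j+k)$-runs inside $I$ are *deep* atoms, and each remaining position is a *shallow* atom. Every atom splits at most two pieces. For deep atoms this is Step 3, and a single position lies in at most two pieces.

Obtain a minor $\Gamma_I$ of $\Gamma$ as follows.

- Keep the vertex of $A$ only if $C(A)$ meets $I$ and $\ell(A)\le j+k-1$.
- Contract each atom to a vertex.
- If $j\ge1$, contract $P\setminus I$ to a vertex $o$. This set is a path of the cycle, and it is nonempty because $d(1)=0$. If $j\le0$, let $o$ be the shallow atom $\{1\}$.

We claim that every vertex of $\Gamma_I$ is within distance $2k+3$ of $o$.

Put $j_0=\max\{j-1,0\}$. Every kept interval $A$ has level at least $j_0$, by Lemma 6(b). If $\ell(A)=j_0$, then $A$ is adjacent to $o$. For $j\ge1$ this follows from Lemma 6(c). For $j\le0$ it holds because $A$ is a root.

If $\ell(A)>j_0$, then $A$ is owned and $A\subseteq I$. By Lemma 5, $C(A)$ and $C(\pi(A))$ share a position of $I$. So $\pi(A)$ is kept and is within distance two of $A$. It follows that every kept interval is within distance $2k+1$ of $o$.

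A shallow atom has depth at most $j+k-1$, so it is adjacent to a kept interval. A deep atom is adjacent along the cycle to a shallow atom or to $o$. This proves the claim.

**Step 5: the hierarchy.** Apply Lemma 8 to $\Gamma_I$ and its atoms. Let $X$ be a node of the resulting hierarchy, viewed as a subset of $I$. Let $Z$ be the corresponding separating set, so $|Z|\le s:=6k+11$.

Consider a piece of $C(A)$ split by $X$. If it is not contained in $I$, then it is split by $I$, and there are at most two such pieces.

Otherwise it meets an atom $a\subseteq X$ and an atom $a'\subseteq I\setminus X$. Then $\ell(A)\le j+k-1$, since an interval of higher level would lie in a single deep atom. Thus $a,A,a'$ is a path in $\Gamma_I$, and it meets $Z$. An interval vertex in $Z$ accounts for at most three pieces. An atom in $Z$ accounts only for pieces that it splits, hence for at most two. So $X$ splits at most $3s+2=t$ pieces.

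Similarly, if $X$ splits a pair $\{x,x+1\}$, then either $I$ splits that pair or an atom in $Z$ does. There are at most $2s+2$ such pairs, so $X$ is a union of at most $s+2\le t$ intervals.

Finally, start with the hierarchy for the run $P$, and recursively replace each deep atom by its own hierarchy. Depths are finite, so this ends with a hierarchy on $P$ satisfying property 3. ∎

## 4. The algorithm

**Lemma 9.** Suppose the weights are nonnegative integers. In $n^{O(k)}(1+w(G))^{O(1)}$ arithmetic operations, one can find a feasible set of weight at most $(1+4/k)\mathrm{OPT}$, if a feasible set exists.

*Proof.* Let $t=18k+35$. A *state* $(X,Y,c)$ consists of a nonempty union $X$ of at most $t$ intervals, a set $Y\subseteq G$ with $|Y|\le t$, and an integer $0\le c\le5w(G)$. The guards in $Y$ are regarded as already paid for.

Set $F(\{x\},Y,c)=0$ if $x$ is seen by $Y$ or by some guard of weight at most $c$. Otherwise let it be the penalty of $x$. For $|X|>1$, set

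$$F(X,Y,c)=\min\big[F(X_1,Y_1,c_1)+F(X_2,Y_2,c_2)\big].$$

The minimum ranges over pairs of states such that $X_1,X_2$ partition $X$ and

$$c_1+c_2+w\big((Y_1\cup Y_2)\setminus Y\big)\le c. \tag{2}$$

The table can be filled in order of increasing $|X|$ within the stated time.

*Soundness.* For each state, tracing back yields a set $S'$ with $w(S')\le c$ such that the points of $X$ unseen by $S'\cup Y$ have penalty at most $F(X,Y,c)$. This is clear for singletons. In the inductive step take $S'=S'_1\cup S'_2\cup((Y_1\cup Y_2)\setminus Y)$.

*Completeness.* Apply Proposition 7 to an optimal set $S$. For a node $X$, let $Y(X)$ be the set of guards of the groups split by $X$. Let $c(X)$ be the total weight of the groups contained in $X$. We show by induction that $F(X,Y(X),c(X))$ is at most the penalty of the points of $X$ unseen by $S$.

If $X=\{x\}$ and $S$ sees $x$, some group contains $x$ and has a guard that sees it. That group is either split by $X$ or contained in $X$, so the table entry is zero. If $S$ does not see $x$, the bound is trivial.

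Now let $X$ have children $X_1,X_2$. A guard in $(Y(X_1)\cup Y(X_2))\setminus Y(X)$ labels a group that is split by a child but not by $X$. That group is contained in $X$ and in neither child. Hence (2) holds for these three states, and the induction goes through.

At the root, $Y(P)=\emptyset$ and $c(P)\le(1+4/k)w(S)$. So it suffices to trace back from the least $c$ with $F(P,\emptyset,c)\le b$. ∎

**Proof of Theorem 1.** If the guards of weight zero form a feasible set, return them. Otherwise try every positive guard weight $\omega$ as the largest weight in an optimal solution $S$, and remove heavier guards from $G$.

Put $\mu=\varepsilon\omega/(3n)$ and $w'(g)=\lceil w(g)/\mu\rceil$, so that $w'(G)=O(n^2/\varepsilon)$. Apply Lemma 9 to $w'$ with $k=\lceil12/\varepsilon\rceil$. Return the lightest feasible set found over all choices of $\omega$.

For the correct $\omega$, the output has weight at most

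$$(1+\varepsilon/3)\,\mu\,w'(S)\le(1+\varepsilon/3)(w(S)+n\mu)\le(1+\varepsilon/3)^2w(S)\le(1+\varepsilon)w(S).\qquad∎$$

**Proof of Corollary 2.**

*Continuous guarding.* Friedrichs et al. [11] construct in polynomial time $O(n^2)$ candidates and $O(n^3)$ clients. The resulting discrete instance has the same optimum as the continuous one, and each of its feasible solutions sees all of $T$. Apply Theorem 1 to it.

*One-sided guarding.* Replace each point by three consecutive copies: a left-looking copy, a client copy and a right-looking copy, in this order. Let copies $u<v$ see each other if they come from distinct mutually visible points, $u$ is not left-looking, and $v$ is not right-looking. Take the permitted directional copies as candidates, and put the penalties on the client copies.

To check (OC), let $a<b<c<d$ be copies with $a\sim c$ and $b\sim d$. The types of $b$ and $c$ force them to come from different points. The underlying points therefore satisfy $a'\le b'<c'\le d'$. We get $a'\sim d'$, directly if either inequality is an equality and by (OC) otherwise. Thus $a\sim d$, and Theorem 1 applies.

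*Continuous partial guarding.* Let $\Lambda$ be the length of $T$ and let $M=\lceil5/\delta\rceil$. A point that sees an interior point of an edge sees exactly a closed subsegment of that edge, and this subsegment contains an endpoint of the edge [11]. So, for any guard set, the unseen part of the interior of an edge is an interval.

Cut each edge into $M$ equal parts and put a client at the midpoint of each part. Its penalty is the length of the part, rounded to a rational so that the total rounding error is at most $\Lambda/M$. For every guard set, unseen length and unseen penalty differ by at most $2\Lambda/M$.

As candidates take the vertices and all endpoints of subsegments seen by clients. Moving a guard left to the nearest candidate loses no client. Apply Theorem 1 with a rational budget in $[b+2\Lambda/M,\ b+3\Lambda/M]$. The output has at most $(1+\varepsilon)\mathrm{OPT}$ guards and leaves length at most $b+5\Lambda/M$ unseen. ∎

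## 5. The lower bound

We first realize a grid of inequalities on a terrain, and then encode Grid Tiling in it.

### 5.1 Grid systems

Fix $K\ge2$ and let $J=\{-D,\dots,D\}$. The guards of a *grid system* are partitioned into ordered *blocks*.

- Each cell $(i,j)\in[K]^2$ has a nonempty *main block* $M_{ij}$ with functions $\mathrm{in},\mathrm{out},\mathrm{west},\mathrm{east}:M_{ij}\to J$. The functions $\mathrm{in}$ and $\mathrm{out}$ are nondecreasing along the block. The other two are arbitrary.
- Each cell with $j<K$ also has an *auxiliary block* $A_{ij}$. It is a copy of $J$ in increasing order, with value function $\mathrm{val}$.

A *link* $(X,f)\ge(Y,g)$ between two blocks is a set of clients $q_t$, for $t=-D,\dots,D+1$. The client $q_t$ is seen by exactly the guards

$$\{x\in X:f(x)\ge t\}\ \cup\ \{y\in Y:g(y)<t\}.$$

The two extreme clients force a guard in each of $X$ and $Y$. A pair $x\in X$, $y\in Y$ sees the whole link if and only if $f(x)\ge g(y)$.

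The clients of the system are those of the following links.

| Link | Inequality | Range |
|---|---|---|
| $E_{ij}$ | $(M_{ij},\mathrm{east})\ge(A_{ij},\mathrm{val})$ | $1\le i\le K,\ j<K$ |
| $V_{ij}$ | $(M_{i-1,j},\mathrm{out})\ge(M_{ij},\mathrm{in})$ | $2\le i\le K,\ j\le K$ |
| $W_{ij}$ | $(A_{i-1,j},\mathrm{val})\ge(M_{i-1,j+1},\mathrm{west})$ | $2\le i\le K+1,\ j<K$ |

**Lemma 10.** Given a grid system, one can construct in polynomial time a terrain with rational coordinates on which the guards and clients are distinct vertices, with exactly the prescribed guard–client visibility.

*Proof.* A finite point set with distinct $x$-coordinates defines a terrain. Two vertices see each other exactly when no vertex between them lies strictly above their segment. They see each other *clearly* if all vertices between them lie strictly below it.

**Layout.** We build a valley from *ledges* $(i,j)$, for $1\le i\le K+1$ and $1\le j\le K$, taken in lexicographic order. Ledge $(i,j)$ lists the following vertices, omitting undefined blocks and links:

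$$\text{a lip};\quad M_{ij};\quad A_{ij};\quad E_{ij}\ (t\text{ decreasing});\quad V_{ij}\ (t\text{ decreasing});\quad W_{ij}\ (t\text{ increasing}).$$

The lip is one extra vertex, which is neither a guard nor a client. "Earlier" and "later" refer to the resulting order of all vertices.

Ledges with odd $i$ have $x<0$, ledges with even $i$ have $x>0$, and $|x|$ increases along the order. Each lip and each guard takes the next unused positive integer as its value of $|x|$. The clients of a ledge are clustered just beyond one further integer.

Looking *inward*, a vertex meets the earlier vertices of its own side in reverse order, and then the vertices of the opposite side in forward order. Looking *outward*, it meets the later vertices of its own side in forward order.

Give each client $q$ a positive half-integer *cutoff* $\tau(q)$. If its lip has $|x|=L$, the cutoff is as follows.

- For $q\in E_{ij}$, it is $L-\frac12$.
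- For $q_t\in V_{ij}$, it is within $\frac12$ of the range of $|x|$ on $M_{i-1,j}$. It is chosen so that the guards of that block with $|x|>\tau(q_t)$ are exactly those with $\mathrm{out}\ge t$.
- For $q\in W_{ij}$, it is $\frac12$.

Cutoffs are nonincreasing along a ledge. If the ledge has $\nu$ clients, subtract $r/(4\nu)$ from the cutoff of the $r$-th. The cutoffs now strictly decrease, and no comparison with an integer has changed.

**Heights.** We choose heights so that the following holds.

$(*)$ A client $q$ sees an earlier guard $g$ if and only if either $g$ is on the same ledge, or $g$ is on the opposite side and $|x(g)|>\tau(q)$. All these sight lines are clear.

We add ledges one at a time. New vertices lie outside the old $x$-range, so they do not affect old sight lines. Neither does scaling all old heights by a positive factor.

By symmetry, assume that the new lip has $x=-L$ and that the new clients cluster at $x=-L-s$. First consider a limiting configuration:

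- all old vertices have height $0$;
- the new lip and the new guards have height $1$;
- each new client $q$ is at $\big(-L-s,\ 1+s/(L+\tau(q))\big)$.

Thus $q$ lies on the line through the lip and $(\tau(q),0)$. It sees every guard of its own ledge clearly, since its height exceeds $1$.

Let $g$ be an old guard. If $x(g)<\tau(q)$, the lip is strictly above $qg$. If $x(g)>\tau(q)$, the descending segment $qg$ passes strictly above the lip, and hence above the new guards. It also passes strictly above the old vertices between $q$ and $g$.

Now move the $r$-th client left by $r\eta$, and restore the old heights, scaled into $(0,\eta]$. For small $\eta>0$, all the strict inequalities above persist. Client heights strictly increase along the ledge, so for small $\eta$ the earlier clients of the ledge also lie strictly below the sight lines from $q$ to earlier guards. This proves $(*)$.

The limiting coordinates have polynomially bounded numerators and denominators, so an inverse-polynomial $\eta$ suffices. Each ledge rescales the old heights by an inverse-polynomial factor. The final coordinates therefore have polynomial bit length.

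**Blinders.** Let $v$ be a vertex, and choose an initial segment of the vertices to its right. We can hide this segment from $v$ while preserving every other clear sight line.

To do so, let $\sigma$ be the largest slope from $v$ to a vertex of the segment; if the segment is empty, do nothing. Every vertex beyond the segment that $v$ sees clearly has slope greater than $\sigma$. Choose $\sigma'>\sigma$ below all those slopes, and add the vertex $v+\zeta(1,\sigma')$, called a *blinder*. For small $\zeta>0$ it has the required effect, because any clear sight line passing over $v$ also passes over the blinder.

The same works to the left. Adding vertices creates no new visibility between old vertices. All blinders can be computed from the terrain above and added simultaneously, with a common $\zeta$ of polynomial bit length.

We add the following blinders. Here "before" refers to the order in which the vertex meets the others when looking in the stated direction.

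**(B1) Guards, looking inward.**

- A guard in $A_{ij}$ hides everything before the first client of $W_{i+1,j}$.
- A guard $g\in M_{ij}$ with $j>1$ hides everything before $q_{\mathrm{west}(g)+1}\in W_{i+1,j-1}$.
- A guard in $M_{i1}$ hides everything before the lip of ledge $(i+1,1)$.

**(B2) Main guards, looking outward.** A guard $g\in M_{ij}$ with $j<K$ hides everything before $q_{\mathrm{east}(g)}\in E_{ij}$.

**(B3) Clients, looking inward.** Each client hides an initial segment whose guards are exactly the following.

- For $q_t\in E_{ij}$: the guards of $A_{ij}$ with $\mathrm{val}\ge t$.
- For $q_t\in V_{ij}$: all of $A_{ij}$, if it exists, and the guards of $M_{ij}$ with $\mathrm{in}\ge t$.
- For $q_t\in W_{ij}$: all guards before $A_{i-1,j}$, and the guards of $A_{i-1,j}$ with $\mathrm{val}<t$.

These initial segments exist because $\mathrm{val}$ and $\mathrm{in}$ are nondecreasing along their blocks.

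**Verification.** By (B1), no guard sees an earlier client. It remains to determine which earlier guards each client sees.

Let $q_t\in E_{ij}$. Property $(*)$ allows exactly $M_{ij}\cup A_{ij}$. Rule (B2) leaves the main guards with $\mathrm{east}\ge t$, and (B3) leaves the auxiliary guards with $\mathrm{val}<t$.

Let $q_t\in V_{ij}$. On its own ledge, (B3) leaves the main guards with $\mathrm{in}<t$, and (B2) does not hide $q_t$ from them. On the opposite side, $(*)$ allows the guards of $M_{i-1,j}$ with $\mathrm{out}\ge t$, together with all later blocks of row $i-1$. Rule (B1) hides $V_{ij}$ from those later blocks, but not from $M_{i-1,j}$.

Let $q_t\in W_{ij}$. Property $(*)$ and (B3) leave the guards of $A_{i-1,j}$ with $\mathrm{val}\ge t$, together with all later blocks of row $i-1$. Rule (B1) does not hide $q_t$ from $A_{i-1,j}$. In $M_{i-1,j+1}$ it leaves exactly the guards with $\mathrm{west}<t$. It hides $q_t$ from every subsequent block.

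In all three cases this is the prescribed visibility. ∎

### 5.2 Encoding Grid Tiling

An instance of *Grid Tiling* consists of nonempty sets $\Sigma_{uv}\subseteq[\Delta]^2$, one for each *tile* $(u,v)\in[h]^2$. The task is to choose a pair $(a,b)$ from every set so that adjacent tiles *agree*: tiles in one row have the same $a$, and tiles in one column have the same $b$. The problem is W[1]-hard in $h$, and under ETH it has no $f(h)\Delta^{o(h)}$-time algorithm [8, Theorem 14.28].

As in the standard reduction to Grid Tiling with inequalities [8], we force equalities by cycles of inequalities.

**Lemma 11.** From a Grid Tiling instance one can construct in polynomial time a terrain instance and a number $\kappa\le8h^2$ with the following properties.

1. If a tiling exists, then $\kappa$ guards suffice.
2. If at most $\kappa+e$ guards suffice, then one can discard at most $e$ tiles and choose pairs for the others so that all remaining adjacent tiles agree.

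*Proof.* Put $K=2h$, $D=\Delta^2$ and $z(a,b)=(b-1)\Delta+a$. Cell $(i,j)$ belongs to tile $(\lceil i/2\rceil,\lceil j/2\rceil)$. Its main block is a copy of that tile's set, sorted by increasing $(-1)^jz$. Define

$$(\mathrm{west},\mathrm{east})=(-1)^{i+1}\begin{cases}(a,z)&j\text{ odd},\\(z,a)&j\text{ even},\end{cases}\qquad(\mathrm{in},\mathrm{out})=(-1)^{j}\begin{cases}(b,z)&i\text{ odd},\\(z,b)&i\text{ even}.\end{cases}$$

Since $b$ is nondecreasing in $z$, both $\mathrm{in}$ and $\mathrm{out}$ are nondecreasing along each block. Apply Lemma 10, and let $\kappa=2K^2-K$ be the number of blocks.

Given a tiling, choose each tile's pair in its four main blocks. In each auxiliary block, choose the east value of the main guard of the same cell. Every link inequality holds with equality, which proves 1.

Conversely, every feasible set meets every block. If it has at most $\kappa+e$ guards, then at most $e$ blocks contain more than one guard. Discard the tiles containing those blocks.

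In the remaining tiles, the links force $\mathrm{east}\ge\mathrm{west}$ from each cell to the next cell in its row. They force $\mathrm{out}\ge\mathrm{in}$ from each cell to the next cell in its column. For a remaining tile whose first cell is $(i,j)$, with $i$ and $j$ odd, this gives

$$z_{ij}\ge z_{i,j+1}\ge z_{i+1,j+1}\ge z_{i+1,j}\ge z_{ij}.$$

As $z$ is injective, its four cells choose the same pair.

Two remaining tiles adjacent in a row have their $a$-values compared along two rows of cells, with opposite signs. Their $a$-values are therefore equal. The same argument applies to $b$ in columns. This proves 2. ∎

### 5.3 Proof of Theorem 3

Parts 1 and 2 follow from Lemma 11 with $e=0$.

For part 3 we follow the tiling approach of Marx [15]; see [6] for related Gap-ETH bounds. We use Gap-ETH [9, 14] in its usual sparse form. It states that there are constants $c,\gamma>0$ such that no $O(2^{cm})$-time algorithm distinguishes satisfiable 3-CNF formulas with $m$ clauses from those in which every assignment violates more than $\gamma m$ clauses.

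Fix a large constant $h$ and assume $m\ge h$. Divide the clauses into $h$ batches of size at most $\lceil m/h\rceil$. Each batch has at most $\Delta=2^{3\lceil m/h\rceil}$ satisfying assignments to its own variables. Let $\Sigma_{uv}$ consist of the pairs of satisfying assignments of batches $u$ and $v$ that agree on shared variables. If some $\Sigma_{uv}$ is empty, the formula is unsatisfiable and we reject. Otherwise apply Lemma 11, and reject if the terrain instance is infeasible.

If the formula is satisfiable, then $\kappa$ guards suffice.

Suppose that $\kappa+e$ guards suffice, where $e\le\gamma h/4$. For all but at most $2e$ indices $u$, neither row $u$ nor column $u$ contains a discarded tile. For each such index, the row and the column each select an assignment of batch $u$, and tile $(u,u)$ forces these two assignments to coincide. The tiles $(u,v)$ make the selected assignments pairwise consistent. They therefore extend to an assignment violating at most

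$$2e\lceil m/h\rceil\le4em/h\le\gamma m$$

clauses.

Put $\varepsilon=\gamma/(32h)$, so that $\varepsilon\kappa\le\gamma h/4$. A $(1+\varepsilon)$-approximation then distinguishes the two kinds of formula. The terrain instance has length $(h2^{m/h})^{O(1)}$. For a sufficiently large constant $h$, a running time of $f(\varepsilon)|I|^{o(1/\varepsilon)}$, together with the time for the reduction, is $O(2^{cm})$. This contradicts Gap-ETH. ∎
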